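\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\title{A short determination of the extended eigenvalues\\ for Ces\`aro operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{extended eigenvalues} of a bounded operator \(T\) are the scalars
\(\lambda\) for which \(TX=\lambda XT\) has a bounded solution \(X\neq0\).
Lacruz, Le\'on-Saavedra, Petrovic and Zabeti stated that, for \(1<p<\infty\),
these scalars form the set \([1,\infty)\) for the Ces\`aro operator \(C_0\) on
\(\ell^p\), the set \((0,1]\) for the Ces\`aro operator \(C_1\) on
\(L^p[0,1]\), and the set \(\{1\}\) for the Ces\`aro operator \(C_\infty\) on
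\(L^p[0,\infty)\).

We give short, self-contained proofs of the statements about \(C_1\) and
\(C_\infty\), for every \(p\) in this range. The statement about \(C_0\) is
false, even for \(p=2\): we prove that the only extended eigenvalue of \(C_0\)
on \(\ell^p\) is \(1\).
\end{abstract}

\tableofcontents

\section{Introduction}

Let \(E\) be a complex Banach space and let \(\mathcal B(E)\) be its algebra of
bounded operators. For \(T\in\mathcal B(E)\) we write \(\Ext(T)\) for the set
of those \(\lambda\in\mathbb C\) such that \(TX=\lambda XT\) for some nonzero
\(X\in\mathcal B(E)\). The members of \(\Ext(T)\) are the \emph{extended
eigenvalues} of \(T\), and \(X\) is an \emph{extended eigenoperator}. This set
has been studied for the Volterra operator \cite{BLP}, for analytic Toeplitz
operators \cite{BS} and for compact operators \cite{S}, among others.

Throughout, \(1<p<\infty\) and \(1/p+1/q=1\). We are concerned with the
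operators
\[
(C_0f)(n)=\frac1{n+1}\sum_{k=0}^n f(k),\quad
(C_1f)(x)=\frac1x\int_0^x f(t)\,dt,\quad
(C_\infty f)(x)=\frac1x\int_0^x f(t)\,dt,
\]
which are bounded on \(\ell^p\), \(L^p[0,1]\) and \(L^p[0,\infty)\),
respectively, by Hardy's inequalities. All three are injective, so \(0\) is not
an extended eigenvalue of any of them. The choice \(X=I\) shows that \(1\)
always is. Our aim is a short proof of the following result.

\begin{theorem}\label{main}
For every \(1<p<\infty\),
\[
\Ext(C_0)=\{1\},\qquad \Ext(C_1)=(0,1],\qquad \Ext(C_\infty)=\{1\}.
\]
\end{theorem}

The second and third equalities are due to Lacruz, Le\'on-Saavedra, Petrovic
and Zabeti \cite{LLPZ}, as is the inclusion \(\Ext(C_0)\subseteq[1,\infty)\).
Their main result also asserts that this inclusion is an equality; they give an
argument for \(p=2\) and list the other exponents as a problem. \emph{That
assertion is false for every \(p\)}, and the first equality in
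Theorem~\ref{main} replaces it. We know of no earlier correction, and of no
proof of the other two equalities apart from the one in \cite{LLPZ}.

The longest argument in \cite{LLPZ} is the one for \(C_\infty\). It constructs
a two-sided sequence of functions that is shifted by \(I-(2/q)C_\infty^*\),
transfers the problem to the circle by a family of auxiliary operators, and
passes to a limit in that family. Here all of this is replaced by one resolvent
estimate and Liouville's theorem. We also have no need for the Hilbert space
models or the M\"untz theorem used there. No result of \cite{LLPZ} is assumed.

The plan of the paper is this.

Section~\ref{sec:general} contains an observation about analytic families of
eigenvectors, which is adapted from \cite{LLPZ}.

In section~\ref{sec:finite} we deduce that \(\Ext(C_1)=(0,1]\).

In section~\ref{sec:discrete} we combine the same observation with a growth
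estimate to obtain \(\Ext(C_0)=\{1\}\).

In section~\ref{sec:infinite} we prove that \(\Ext(C_\infty)=\{1\}\).

Section~\ref{sec:remarks}, which is not part of the proof, locates the gap in
the earlier argument for \(C_0\) and comments on the exponent \(p=\infty\).

\section{Operators with an analytic family of eigenvectors}
\label{sec:general}

It is convenient to label an eigenvector by the reciprocal of its eigenvalue.
The relevant labels fill the half plane
\[
\Omega=\{s\in\mathbb C:\re s>1/q\}.
\]
The next lemma condenses the method of operators with rich point spectrum from
\cite[Section~3 and Lemma~8.4]{LLPZ}. Analytic families of eigenvectors are
also used in \cite{GG} to study the local spectra of the Ces\`aro operator on
Hardy spaces.

\begin{lemma}\label{family}
Let \(T\in\mathcal B(E)\), and let \(s\mapsto h_s\) be an analytic map from
\(\Omega\) to \(E\) whose range spans a dense subspace. Suppose that
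\[
\ker(I-sT)=\mathbb C h_s\quad\text{if }s\in\Omega,\qquad
\ker(I-sT)=\{0\}\quad\text{if }\re s<1/q.
\]
If \(Y\in\mathcal B(E)\) is nonzero and \(YT=\mu TY\), then
\(\mu\in[1,\infty)\) and \(Yh_s\in\mathbb C h_{\mu s}\) for all
\(s\in\Omega\).
\end{lemma}

\begin{proof}
We have \(Yh_s=sYTh_s=\mu sTYh_s\), that is, \(Yh_s\in\ker(I-\mu sT)\). Suppose
that \(\mu\notin[1,\infty)\). Then the open set
\(\{s\in\Omega:\re(\mu s)<1/q\}\) is not empty: it meets the line \(\re s=1\)
if \(\mu\) is not real, and it contains the real numbers slightly larger than
\(1/q\) if \(\mu<1\). The analytic map \(s\mapsto Yh_s\) vanishes on this set,
hence on \(\Omega\), and we get the contradiction \(Y=0\). So \(\mu\geq1\).
Consequently \(\mu\Omega\subseteq\Omega\), and the second assertion follows.
\end{proof}

\section{The Ces\`aro operator on the unit interval}
\label{sec:finite}

Brown, Halmos and Shields \cite{BHS} found the eigenfunctions of \(C_1\) for
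\(p=2\), and Leibowitz \cite{L} did so in general. We repeat the computation,
since it serves for \(C_\infty\) as well. Let \(C\) be either \(C_1\) or
\(C_\infty\). If \(f=sCf\), then \(f\) is continuous for \(x>0\), hence
continuously differentiable, and \((xf)'=sf\). Thus
\begin{equation}\label{ode}
f=sCf\quad\Longrightarrow\quad f(x)=c\,x^{s-1}\ \text{ for some }c\in\mathbb C.
\end{equation}

\begin{theorem}\label{thm:finite}
On \(L^p[0,1]\) we have \(\Ext(C_1)=(0,1]\).
\end{theorem}

\begin{proof}
The function \(h_s(x)=x^{s-1}\) lies in \(L^p[0,1]\) exactly when
\(s\in\Omega\), and then \(h_s=sC_1h_s\). The map \(s\mapsto h_s\) is analytic
on \(\Omega\), and its range contains every monomial. In view of \eqref{ode},
Lemma~\ref{family} applies to \(T=C_1\). If \(C_1X=\lambda XC_1\) with
\(X\neq0\), then \(XC_1=\lambda^{-1}C_1X\), so \(\lambda^{-1}\in[1,\infty)\).

For the converse we use the operator of \cite[Theorem~4.1]{LLPZ}. Given
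\(0<\lambda\leq1\), put \(\mu=1/\lambda\) and \((Xf)(x)=x^{\mu-1}f(x^\mu)\).
Clearly \(X\neq0\), and the substitution \(y=x^\mu\) gives both
\[
\|Xf\|_p^p\leq\int_0^1x^{\mu-1}|f(x^\mu)|^p\,dx=\lambda\|f\|_p^p
\]
and
\[
(C_1Xf)(x)=\frac\lambda x\int_0^{x^\mu}f(y)\,dy=\lambda\,(XC_1f)(x).
\qedhere
\]
\end{proof}

\section{The Ces\`aro operator on sequences}
\label{sec:discrete}

In this section \(T\) is the adjoint of \(C_0\) for the bilinear duality
between \(\ell^p\) and \(\ell^q\), so that
\((Tg)(n)=\sum_{k\geq n}g(k)/(k+1)\). For \(s\in\mathbb C\) let
\[
h_s(0)=1,\qquad h_s(n)=\prod_{k=1}^n\Bigl(1-\frac sk\Bigr)\quad(n\geq1).
\]
These sequences are the eigenvectors found in \cite{BHS} for \(p=2\) and by
Rhoades \cite{R} in general.

\begin{lemma}\label{eigen}
The operator \(T\in\mathcal B(\ell^q)\) and the family \((h_s)_{s\in\Omega}\)
satisfy the hypotheses of Lemma~\ref{family}.
\end{lemma}

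\begin{proof}
Let \(g\in\ell^q\). The sequence \(g-sTg\) belongs to \(\ell^q\), so it is zero
if and only if it is constant. This means that \(g(n)-g(n+1)=sg(n)/(n+1)\) for
all \(n\), or equivalently that \(g=g(0)h_s\).

Gauss's formula for the gamma function says that
\(n^sh_s(n)\to1/\Gamma(1-s)\), locally uniformly in \(s\in\mathbb C\). If
\(\re s<1/q\), the limit is not zero and \(h_s\notin\ell^q\). On compact
subsets of \(\Omega\), the finite truncations of \(h_s\) converge uniformly in
the norm of \(\ell^q\), so \(s\mapsto h_s\) is an analytic map from \(\Omega\)
to \(\ell^q\). Finally, the support of \(h_{m+1}\) is exactly
\(\{0,\dots,m\}\), so \(h_1,h_2,\dots\) span the finitely supported sequences.
\end{proof}

What distinguishes \(C_0\) from \(C_1\) is that the norm of \(h_s\) now grows
exponentially in every direction, including the vertical ones. Rough bounds
will be enough.

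\begin{lemma}\label{growth}
There is a constant \(K\) such that
\(e^{|s|/4-1}\leq\|h_s\|_q\leq Ke^{2|s|}\) whenever \(\re s\geq1\).
\end{lemma}

\begin{proof}
Let \(n\) be the integer part of \(|s|/4\). For \(1\leq k\leq n\) we have
\(|1-s/k|\geq3\), so \(\|h_s\|_q\geq|h_s(n)|\geq e^n\geq e^{|s|/4-1}\).

For the upper bound put \(w=s-1\), so that \(\re w\geq0\) and \(|w|\leq|s|\).
For every \(n\geq1\),
\[
n\,h_s(n)=-w\prod_{k=1}^{n-1}\Bigl(1-\frac wk\Bigr),
\]
and \(|1-w/k|^2\leq1+|s|^2/k^2\). Euler's product for the hyperbolic sine
yields
\[
n^2|h_s(n)|^2\leq|s|^2\prod_{k=1}^\infty\Bigl(1+\frac{|s|^2}{k^2}\Bigr)
=\frac{|s|}{\pi}\sinh(\pi|s|)\leq e^{4|s|}.
\]
Hence we may take \(K=(1+\sum_{n\geq1}n^{-q})^{1/q}\).
\end{proof}

We also need a classical uniqueness principle of Carlson type (compare
\cite[\S5.8]{T}), whose proof we recall.

\begin{lemma}\label{unique}
If \(\psi\) is analytic and \(|\psi(s)|\leq Me^{-|s|}\) on the half plane
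\(\re s>1\), then \(\psi\equiv0\).
\end{lemma}

\begin{proof}
The map \(\zeta\mapsto2/(1-\zeta)\) takes the unit disc onto this half plane.
Put \(g(\zeta)=\psi(2/(1-\zeta))\). If \(g\not\equiv0\), Jensen's formula shows
that the left side of
\[
\int_0^{2\pi}\log|g(re^{i\theta})|\,d\theta
\leq2\pi\log M-2\int_0^{2\pi}\frac{d\theta}{|1-re^{i\theta}|}
\]
stays bounded below as \(r\uparrow1\). But the right side tends to \(-\infty\),
by Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm:discrete}
On \(\ell^p\) we have \(\Ext(C_0)=\{1\}\).
\end{theorem}

\begin{proof}
Let \(C_0X=\lambda XC_0\) with \(X\neq0\). The adjoint \(Y\) of \(X\) satisfies
\(YT=\lambda TY\). By Lemmas~\ref{family} and~\ref{eigen}, \(\lambda\) is real,
\(\lambda\geq1\), and
\begin{equation}\label{phi}
Yh_s=\varphi(s)\,h_{\lambda s}\qquad(s\in\Omega).
\end{equation}
The function \(\varphi(s)=(Yh_s)(0)\) is analytic, and
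\(\varphi\not\equiv0\) because \(Y\neq0\).

Suppose that \(\lambda>1\), and choose \(m\) with \(\lambda^m\geq12\).
Iterating \eqref{phi} gives
\[
Y^mh_s=\psi(s)\,h_{\lambda^ms},\qquad
\psi(s)=\varphi(s)\varphi(\lambda s)\cdots\varphi(\lambda^{m-1}s).
\]
Each factor of \(\psi\) has only isolated zeros in \(\Omega\), hence so does
\(\psi\). On the other hand, for \(\re s>1\), Lemma~\ref{growth} gives
\[
|\psi(s)|\leq\|Y\|^m\frac{\|h_s\|_q}{\|h_{\lambda^ms}\|_q}
\leq\|Y\|^m\frac{Ke^{2|s|}}{e^{3|s|-1}}=eK\|Y\|^me^{-|s|}.
\]
This contradicts Lemma~\ref{unique}, so \(\lambda=1\).
\end{proof}

\section{The Ces\`aro operator on the half line}
\label{sec:infinite}

We now write \(C=C_\infty\), and we let \(L\) be the line \(\re z=1/q\). The
resolvent of \(C\) was computed by Boyd \cite{B}; the following lemma records
it, with a proof, in the form we need.

\begin{lemma}\label{resolvent}
The operator \(I-zC\) is injective for every \(z\in\mathbb C\). For
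\(z\notin L\) it is invertible, and \(R(z)=(I-zC)^{-1}C\) satisfies
\[
\|R(z)\|\leq\frac1{|\re z-1/q|}.
\]
\end{lemma}

\begin{proof}
Injectivity follows from \eqref{ode}, since no power of \(x\) belongs to
\(L^p[0,\infty)\). Let \(z\notin L\) and \(f\in L^p[0,\infty)\). Put \(a=0\) if
\(\re z<1/q\) and \(a=\infty\) if \(\re z>1/q\), and define
\[
g(x)=\int_a^1t^{-z}f(tx)\,dt=x^{z-1}\int_a^xy^{-z}f(y)\,dy\qquad(x>0).
\]
The integrals converge absolutely by H\"older's inequality. The function
\(x\mapsto f(tx)\) has norm \(t^{-1/p}\|f\|_p\), so Minkowski's integral
inequality gives
\[
\|g\|_p\leq\Bigl|\int_a^1t^{-\re z-1/p}\,dt\Bigr|\,\|f\|_p
=\frac{\|f\|_p}{|\re z-1/q|}.
\]
The function \(xg(x)\) is locally absolutely continuous on \((0,\infty)\), with
derivative \(f+zg\). Therefore \(g-C(f+zg)\) is a constant multiple of \(1/x\).
As it belongs to \(L^p[0,\infty)\), it is zero, which says that
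\((I-zC)g=Cf\). It follows that \((I-zC)(f+zg)=f\). Thus \(I-zC\) is onto,
hence invertible, and \(R(z)f=g\).
\end{proof}

The idea of the next proof is that an extended eigenoperator glues two
resolvents into a single analytic function with at most one singularity. Such
gluing is a standard device of local spectral theory \cite{LN}, and the use of
Liouville's theorem on an intertwining relation is familiar from Rosenblum's
proof of the Fuglede--Putnam theorem \cite{Ro}.

\begin{theorem}\label{thm:infinite}
On \(L^p[0,\infty)\) we have \(\Ext(C_\infty)=\{1\}\).
\end{theorem}

\begin{proof}
Let \(CX=\lambda XC\) with \(\lambda\neq0,1\). Then
\((I-zC)X=X(I-\lambda zC)\). If neither \(z\) nor \(\lambda z\) lies on \(L\),
we get \((I-zC)^{-1}X=X(I-\lambda zC)^{-1}\), and multiplying on the left by
\(C\) gives
\[
R(z)X=\lambda XR(\lambda z).
\]
The left side is analytic off \(L\), and the right side is analytic off
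\(\lambda^{-1}L\). Together they define an operator-valued analytic function
\(F\) on the complement of \(L\cap\lambda^{-1}L\), with \(F(0)=CX\). Applying
Lemma~\ref{resolvent} to each side, we obtain
\begin{equation}\label{bound}
d(z)\,\|F(z)\|\leq(1+|\lambda|)\|X\|,\quad\text{where}\quad
d(z)=\Bigl|\re z-\frac1q\Bigr|+\Bigl|\re(\lambda z)-\frac1q\Bigr|.
\end{equation}
Since \(C\) is injective, it suffices to prove that \(F=0\).

Suppose first that \(\lambda\) is real. The two lines are disjoint, so \(F\) is
entire. The function \(d\) depends only on \(\re z\), never vanishes, and tends
to infinity with \(|\re z|\). By \eqref{bound}, \(F\) is bounded and tends to
zero along the real axis. Liouville's theorem gives \(F=0\).

Suppose now that \(\lambda\) is not real. The two lines meet at a single point
\(z_0\). Since \(w\mapsto|\re w|+|\re(\lambda w)|\) is a norm on the real
vector space \(\mathbb C\), there is \(c>0\) with \(d(z)\geq c|z-z_0|\). By
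\eqref{bound}, the function \((z-z_0)F(z)\) is bounded. Its singularity at
\(z_0\) is therefore removable, and by Liouville's theorem it is a constant
operator \(A\). For \(z\notin L\) we have
\[
(I-zC)A=(z-z_0)(I-zC)R(z)X=(z-z_0)CX.
\]
Letting \(z\to z_0\) gives \((I-z_0C)A=0\). As \(I-z_0C\) is injective,
\(A=0\), and again \(F=0\).
\end{proof}

Theorems~\ref{thm:finite}, \ref{thm:discrete} and~\ref{thm:infinite} together
prove Theorem~\ref{main}.

\section{Some remarks}
\label{sec:remarks}

\begin{enumerate}
\item The argument for \([1,\infty)\subseteq\Ext(C_0)\) on \(\ell^2\) in
\cite[Theorem~5.4]{LLPZ} takes place in the model of Kriete and Trutt
\cite{KT}, where \(I-C_0\) is multiplication by \(z\). The proposed extended
eigenoperator is composition with \(z\mapsto1-(1-z)/\lambda\). The required
identity is verified there on polynomials, but the operator is not shown to be
bounded. By Theorem~\ref{thm:discrete}, it is unbounded for every
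\(\lambda>1\).

For \(\lambda=2\) this can be seen directly. The proposed operator corresponds
to \(\varphi\equiv1\) in \eqref{phi}, whereas
\[
\frac{\|h_{2n+2}\|_2^2}{\|h_{n+1}\|_2^2}
=\binom{4n+2}{2n+1}\Big/\binom{2n}{n}\longrightarrow\infty .
\]
This ratio is computed, for another purpose, at the end of
\cite[Section~8]{LLPZ}. Theorem~\ref{thm:discrete} shows that no other choice
of \(\varphi\) can repair the construction. It also answers the third problem
in \cite[Section~11]{LLPZ} in the negative.

\item The statement of \cite[Theorem~10.3]{LLPZ} allows \(p=\infty\), although
the section that contains it assumes \(p<\infty\). That exponent has to be
excluded. On \(L^\infty[0,\infty)\), let \(m(f)\) be a fixed Banach limit of
the bounded sequence \(((C_\infty^nf)(1))_{n\geq1}\), and put
\((Xf)(x)=m(f)\,x^{i}\). Then \(X\) is bounded, \(X1\neq0\), \(XC_\infty=X\)
and \(C_\infty X=(1+i)^{-1}X\). Hence \((1+i)^{-1}\) is an extended eigenvalue
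of \(C_\infty\) on this space.
\end{enumerate}

\end{document}
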